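\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Arithmeticity of Orthogonal Hypergeometric Groups]
{An Elementary Proof of Arithmeticity for a Family of Orthogonal
Hypergeometric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{primary: 22E40. Secondary: 11E57, 33C80}

\begin{abstract}
We give a short, self-contained proof that Venkataramana's infinite
family of orthogonal hypergeometric groups consists of arithmetic
groups. It rests on a count of degrees and on division with remainder,
and uses neither Zariski density nor any general criterion for
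arithmeticity.
\end{abstract}

\maketitle

\section{Introduction}

For $\alpha,\beta\in\mathbb C^n$ and $\theta=z\frac{d}{dz}$, the
solutions of the hypergeometric equation
\[\prod_{j=1}^n(\theta+\beta_j-1)\,u=z\prod_{j=1}^n(\theta+\alpha_j)\,u\]
form a local system of rank $n$ on
$\mathbb P^1\setminus\{0,1,\infty\}$. Let $f$ and $g$ be the monic
polynomials with roots $e^{2\pi i\alpha_j}$ and $e^{2\pi i\beta_j}$
respectively. When they are coprime, a theorem of Levelt (see
\cite[Theorem 3.5]{BH}) identifies the monodromy group with the group
$\Gamma(f,g)$ generated by their companion matrices $A$ and $B$.

The possible Zariski closures of $\Gamma(f,g)$ were found by Beukers
and Heckman \cite{BH}. For groups of integer matrices there remains
Sarnak's question \cite{Sar}: is the index of $\Gamma(f,g)$ in the
integer points of its closure finite (the \emph{arithmetic} case) or
infinite (the \emph{thin} case)? Both answers occur in symplectic
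groups \cite{SV}, \cite{BT}, and there are many thin examples in
$O(n-1,1)$ \cite{FMS}. Venkataramana \cite[Theorem 1]{V} constructed
arithmetic examples of orthogonal type in unbounded dimension. More
examples in dimension five appear in \cite{Si}, \cite{BS}, \cite{BSS},
and Sahu \cite{Sah} has recently carried the construction over to
symplectic groups. These proofs of arithmeticity all end with an appeal
to a general theorem on groups containing enough unipotent elements.

Our purpose is to prove Venkataramana's theorem directly. Call a
polynomial $P$ \emph{self-reciprocal} if $x^{\deg P}P(1/x)=\pm P(x)$.

\begin{theorem}\label{main}
Let $P,Q\in\Z[x]$ be monic and self-reciprocal, of the same degree
$m\geq0$, and assume that
\[f=(x^5-1)\,P(x^6)\quad\text{and}\quad g=(x+1)(x^2+1)^2\,Q(x^6)\]
are coprime. Then $\Gamma(f,g)$ preserves a non-degenerate rational
quadratic form $h$, unique up to a scalar. The $\Q$-rank of $h$ is at
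least two, and $\Gamma(f,g)$ has finite index in $O(h)(\Z)$.
\end{theorem}

\begin{remark}
It is a standing assumption in \cite{V} that $P,Q$ are products of
cyclotomic polynomials, and these are self-reciprocal. Our hypothesis
cannot be weakened. If $A$ and $B$ preserve a non-degenerate form, then
each is conjugate to its inverse, which forces $f,g$, and hence $P,Q$,
to be self-reciprocal.
\end{remark}

\begin{remark}
The proof applies unchanged to all coprime monic $f,g\in\Z[x]$ of
degree $n\geq5$ which satisfy \eqref{reciprocal} and \eqref{expansion}
below. For instance, when $P(0)=Q(0)=1$, one may replace $x^6$ by $x^d$
for any $d\geq5$.
\end{remark}

\subsection{Description of the Proof}

The argument of \cite{V} treats dimension five first, and reaches
higher dimensions through the Bruhat decomposition and the Chevalley
commutator relations. Each of the two stages needs the Zariski density
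theorem of \cite{BH}, together with the theorem of Raghunathan
\cite{Ra} and Venkataramana \cite{Ve} on opposite unipotent subgroups,
which extends work of Vaserstein \cite{Va} and Tits \cite{Ti}. We use
none of this, and treat all dimensions at once.

The main observation is that there is a reflection $C_r$ in
$\Gamma=\Gamma(f,g)$ such that $D=C_rA$ fixes an isotropic vector $\e$.
If vectors are written as polynomials, then $A$ is multiplication by
$x$ and $r$ is a cubic. So $D$ raises degrees by one, from degree three
onwards. Conjugating one transvection at $\e$ by the powers of $D$, and
adding three transvections of low degree, we get a triangular system of
generators for all the integral transvections at $\e$
(Proposition~\ref{all}). Conjugation by $A$ gives those at $A\e$. A
form of the Euclidean algorithm shows that these two families generate
a subgroup of finite index (Proposition~\ref{index}).

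Several ingredients are borrowed. The vectors $\e$ and $u$ of
Section~\ref{arith} are those of \cite[\S4.1]{V}, as are the first
transvection and its conjugation by reflections. Similar uses of
reflections occur in the theory of vanishing lattices \cite{Eb}.
Lemma~\ref{form} is known (see \cite{BH}, \cite{FMS}, and
\cite[Theorem 1.1]{IT} for the power series). Lemma~\ref{euclid} is a
variant of Eichler's criterion (\cite[\S10]{Ei},
\cite[Proposition 3.3]{GHS}) in which one of the two hyperbolic planes
is scaled by $4$. Its division step is the one familiar from Sanov's
subgroup of $SL_2(\Z)$ \cite{San}. In rank at least five the statement
of Proposition~\ref{index} is a special case of the theorem of
\cite{Ra}, \cite{Ve}, so a reader content to quote that theorem, as
\cite{V} does, may skip its proof.

\section{Preliminary Results}

\subsection{The Invariant Form}

Let $f,g$ be as in Theorem~\ref{main}, of odd degree $n=6m+5$. Both are
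self-reciprocal. As they are coprime and $f(1)=g(-1)=0$, we have
$f(-1)\neq0$ and $g(1)\neq0$. This determines the signs:
\begin{equation}\label{reciprocal}
x^nf(1/x)=-f(x),\qquad x^ng(1/x)=g(x).
\end{equation}
In particular $f(0)=-1$ and $g(0)=1$, so that $\Gamma\subset GL_n(\Z)$.
Since $Q(x^6)/P(x^6)=1+O(x^{-6})$ at infinity, we also have
\begin{equation}\label{expansion}
g/f=1+x^{-1}+2x^{-2}+2x^{-3}+x^{-4}+O(x^{-5}).
\end{equation}

\begin{notation}
Identify $\Z^n\subset\Q^n$ with $\Z[x]/(f)\subset V=\Q[x]/(f)$, using
the basis $1,x,\dots,x^{n-1}$, and let $\lambda(w)$ be the last
coordinate of $w\in V$. Then
\[Aw=xw,\qquad Bw=xw-\lambda(w)g.\]
Note that $x$ is a unit of $\Z[x]/(f)$ and that $g$ is a unit of $V$.
Put $v=x^{-1}g\in V$ and $v_k=x^kv$ for $k\in\Z$. The $v_k$ generate a
lattice $L$ in $V$ with basis $v_0,\dots,v_{n-1}$, and $AL=L$.

We write bilinear forms as dot products. If $a\cdot a=2$, then $C_a$
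denotes the reflection $w\mapsto w-(w\cdot a)a$. A lattice is
\emph{even} if $w\cdot w\in2\Z$ for all its vectors $w$; its inner
products are then integers.
\end{notation}

\begin{lemma}\label{form}
Up to scalars, $\Gamma$ preserves a unique non-zero symmetric bilinear
form $h$ on $V$. It is non-degenerate, and can be scaled so that $L$ is
even, $A^{-1}B=C_v$, and
\begin{equation}\label{gram}
v_i\cdot v_j=2,\,1,\,2,\,2,\,1\quad\text{for}\quad|i-j|=0,\,1,\,2,\,3,\,4.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{reciprocal}, $x\mapsto1/x$ induces an automorphism
$b\mapsto\bar b$ of the algebra $V$. Define
$(av)\cdot(bv)=\lambda(a\bar bv)$ for $a,b\in V$. This form is
$A$-invariant and satisfies $w\cdot v=\lambda(w)$. It is
non-degenerate, because a non-zero polynomial of degree less than $n$
can be brought to degree $n-1$ by multiplying it by a power of $x$.

We have $v_i\cdot v_j=c_{i-j}$, where $c_k=\lambda(x^kv)\in\Z$. For a
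Laurent polynomial $\phi$, the number $\lambda(\phi)$ is the sum of the
residues of $\phi\,dx/f$ at the roots of $f$. Indeed, both vanish on
multiples of $f$, and they agree on $1,\dots,x^{n-1}$ by the residue
theorem. Thus, with $\omega=\frac gf\frac{dx}x$,
\[c_k=\sum_{f(\zeta)=0}\Res_\zeta x^k\omega
     =-\Res_0x^k\omega-\Res_\infty x^k\omega.\]
By \eqref{reciprocal}, inversion preserves $\omega$ and permutes the
roots of $f$. Hence $c_k=c_{-k}$, and the form is symmetric. The last
expression shows that $c_0=1-g(0)/f(0)=2$, and that for $k\geq1$ the
number $c_k$ is the coefficient of $x^{-k}$ in the expansion of $g/f$
at infinity. So $L$ is even, and \eqref{gram} follows from
\eqref{expansion}. Also $A^{-1}Bw=w-\lambda(w)v=C_vw$, so the form is
$\Gamma$-invariant.

If $h'$ is another invariant symmetric form, invariance under $C_v$
gives $2h'(w,v)=h'(v,v)\lambda(w)$, and invariance under $A$ then gives
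$2h'=h'(v,v)h$.
\end{proof}

\subsection{Transvections}

For an isotropic vector $e$ of a rational quadratic space and a vector
$a\in e^\perp$, the \emph{Eichler transvection} $T(e,a)$ is the
isometry
\begin{equation}\label{transvection}
T(e,a)w=w+(w\cdot e)a-(w\cdot a)e-\tfrac12(a\cdot a)(w\cdot e)e.
\end{equation}
The following standard identities (see \cite[\S3.1]{GHS}) are checked
by substitution. Here $a,b\in e^\perp$, and $\gamma$ is any isometry.
\begin{gather}
T(e,a)T(e,b)=T(e,a+b),\qquad T(e,e)=1,\label{add}\\
\gamma T(e,a)\gamma^{-1}=T(\gamma e,\gamma a),\qquad
T(-e,a)=T(e,-a),\label{conj}\\
T(e,a)=C_aC_{a+e}\quad\text{if }a\cdot a=2.\label{two}
\end{gather}

\section{A Euclidean Algorithm for Integral Orthogonal Groups}

Throughout this section $\Lambda$ is a non-degenerate even lattice with
an orthogonal decomposition
\[\Lambda=H\oplus H'\oplus K,\qquad H=\Z\e+\Z\e^*,\qquad
H'=\Z\eta+\Z\eta^*,\]
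where $\e,\e^*,\eta,\eta^*$ are isotropic, $\e\cdot\e^*=1$ and
$\eta\cdot\eta^*=4$. We allow $K=0$. Let
$E=E(\Lambda)\subset O(\Lambda)$ be the group generated by all
$T(\e,a)$ and $T(\e^*,a)$ with $a\in H'\oplus K$.

\begin{proposition}\label{index}
The index of $E(\Lambda)$ in $O(\Lambda)$ is finite.
\end{proposition}

\subsection{Reduction of a Vector}

Denote dual lattices by $\Lambda^\vee$ and $K^\vee$. By
\eqref{transvection}, $E$ preserves every coset of $\Lambda$ in
$\Lambda^\vee$. Let $G$ be the kernel of the action of $O(\Lambda)$ on
the finite group $\Lambda^\vee/4\Lambda$.

\begin{lemma}\label{euclid}
If $y\in K^\vee$ and $\sigma\in G$, then $\sigma(\e+y)$ and $\e+y$ lie
in the same $E$-orbit.
\end{lemma}

\begin{proof}
Let $X$ be the $E$-orbit of $\sigma(\e+y)$. Like $\e+y$, every $z\in X$
satisfies $z\cdot\Lambda=\Z$ and $z\cdot z=y\cdot y$, and lies in
$y+\Lambda$. Write
\[z=p\e+q\e^*+s\eta+t\eta^*+k,\qquad p,q,s,t\in\Z,\quad k\in y+K.\]
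We shall use the following moves, in which $a\in H'\oplus K$:
\begin{gather}
T(\e^*,a)z=z+pa-\bigl(z\cdot a+\tfrac12(a\cdot a)p\bigr)\e^*,
\label{move1}\\
T(\e,\pm\eta)z=z\pm(q\eta-4t\e),\quad
T(\e,\pm\eta^*)z=z\pm(q\eta^*-4s\e).\label{move2}
\end{gather}
The $\e$-coordinate of $\sigma(\e+y)$ is $1$ modulo $4$. Among all
integers congruent to $1$ modulo $4$ which occur as $\e$-coordinates in
$X$, let $p$ now denote the one of least absolute value. Let $X_0$ be
the set of $z\in X$ with $\e$-coordinate $p$. It is stable under
\eqref{move1}. We show that $p=1$.

Given $z\in X_0$, use \eqref{move1} with $a\in H'$ to change $s$ and
$t$ by multiples of $p$ so that $|s|,|t|<|p|/2$. This is possible
because $p$ is odd. If now $t\neq0$, then one of $p\pm4t$ is smaller
than $p$ in absolute value, and \eqref{move2} contradicts the choice of
$p$. So $t=0$, and likewise $s=0$. Therefore $p$ divides the
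coordinates $s,t$ of every vector of $X_0$, and the set $X_1$ of
vectors of $X_0$ with $s=t=0$ is not empty.

For every $z\in X_1$ we have $T(\e,\eta)z=z+q\eta\in X_0$, so $p$
divides $q$. For $a\in K$ the vector $T(\e^*,a)z$ is also in $X_1$, so
$p$ divides its $\e^*$-coordinate as well. By \eqref{move1}, $p$ then
divides $z\cdot a$. Thus $p$ divides all of $z\cdot\Lambda=\Z$, and
$p=1$.

Finally, $T(\e^*,y-k)$ takes $z\in X_1$ to a vector $\e+q'\e^*+y$. Its
square is $2q'+y\cdot y$, so $q'=0$.
\end{proof}

\subsection{Proof of the Proposition}

Write $S_z$ for the stabiliser of a vector $z$ in $O(\Lambda)$. The
group $G$ has finite index in $O(\Lambda)$, and Lemma~\ref{euclid} says
that $G\subset E\,S_{\e+y}$. So it is enough to find one $y\in K^\vee$
for which $E\cap S_{\e+y}$ has finite index in $S_{\e+y}$. We use
induction on the rank of $K$.

If $K=0$, take $y=0$. For $\sigma\in S_\e$, the vector $\sigma\e^*$ is
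isotropic and has inner product $1$ with $\e$. It is therefore of the
form $\e^*+a-\frac12(a\cdot a)\e=T(\e,a)\e^*$, with $a\in H'$. So
$T(\e,-a)\sigma$ fixes $H$ pointwise and belongs to $O(H')$. This group
is finite, since it permutes $\pm\eta,\pm\eta^*$.

If $K\neq0$, take a non-isotropic $y\in K\otimes\Q$, scaled so that
$y\cdot K=\Z$. Choose $a\in K$ with $y\cdot a=-1$. Then
$T(\e,a)y=\e+y$, so we may consider $S_y$ in place of $S_{\e+y}$.
Restriction embeds $S_y$ in the orthogonal group of the non-degenerate
lattice
\[\Lambda'=\Lambda\cap y^\perp=H\oplus H'\oplus(K\cap y^\perp).\]
The transvections which generate $E(\Lambda')$ are restrictions of
generators of $E$ that fix $y$. Hence the image of $E\cap S_y$ contains
$E(\Lambda')$, which has finite index in $O(\Lambda')$ by induction.
\qed

\section{The Arithmeticity of $\Gamma$}\label{arith}

\begin{notation}
We return to the lattice $L$. The table defines four of its vectors,
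and lists their inner products with $v_0,\dots,v_4$, computed from
\eqref{gram}.
\[\begin{array}{l|rrrrr}
 & v_0&v_1&v_2&v_3&v_4\\ \hline
\e=v_2-v_0 & 0&0&0&-1&1\\
\e^*=v_1-v_3=-A\e & -1&0&0&0&1\\
\eta=v_4+v_3-v_2-v_1+v_0 & 2&2&2&2&0\\
\eta^*=2v_2-\eta & 2&0&2&0&4
\end{array}\]
One reads off that all four are isotropic, that $\e\cdot\e^*=1$ and
$\eta\cdot\eta^*=4$, and that $H=\Z\e+\Z\e^*$ is orthogonal to
$H'=\Z\eta+\Z\eta^*$.
\end{notation}

\subsection{Transvections in $\Gamma$}

\begin{proposition}\label{all}
The group $\Gamma$ contains $T(\e,a)$ for every $a\in L\cap\e^\perp$.
\end{proposition}

\begin{proof}
Call the vectors of the orbit $\Gamma v$ \emph{roots}. Every $v_k$ is a
root. If $a,b$ are roots, then $C_a\in\Gamma$, and so $b-(a\cdot b)a$
is a root. By \eqref{gram}, this gives the roots $v_1-v_0$, $v_3-v_2$
and $v_4-v_0$. Since $(v_3-v_2)\cdot(v_1-v_0)=1$ and
$(v_4-v_0)\cdot v_3=-1$, it gives two more:
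\[r=v_3-v_2-v_1+v_0=A\e-\e,\qquad u=v_4+v_3-v_0.\]
Now $A\e\cdot r=\e^*\cdot\e=1$, so $C_r(A\e)=A\e-r=\e$. That is,
\[D=C_rA\in\Gamma\quad\text{fixes }\e.\]

Let $M=\{a\in L\cap\e^\perp: T(\e,a)\in\Gamma\}$. The group
$\Gamma=\langle A,C_v\rangle$ preserves $L$. So by \eqref{add} and
\eqref{conj}, $M$ is an additive group which contains $\e$ and is
stable under every element of $\Gamma$ fixing $\e$. By \eqref{two},
$T(\e,v_0)=C_{v_0}C_{v_2}$, whence $M$ contains $v_0$ and
$v_2=v_0+\e$. If $a$ is either of the roots $v_1,u$, then $a\cdot\e=0$
and $a\cdot v_0=1$, so $a=v_0-C_av_0\in M$. Consequently $M$ contains
\begin{equation}\label{list}
v_0,\ v_1,\ v_2,\ u,\ Du,\ D^2u,\ \dots,\ D^{n-5}u.
\end{equation}

For $d<n$, call a vector \emph{monic of degree $d$} if it lies in
$v_d+\sum_{0\leq i<d}\Z v_i$. The vector $r$ is monic of degree $3$,
and $u$ is monic of degree $4$. Since $Dw\in Aw+\Z r$ for $w\in L$, the
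vectors \eqref{list} are monic of degrees $0,1,2,4,5,\dots,n-1$. Along
with $v_3$, they therefore form a basis of $L$, and $L=M+\Z v_3$. As
$M\subset\e^\perp$ and $v_3\cdot\e\neq0$, we conclude that
$M=L\cap\e^\perp$.
\end{proof}

\subsection{Proof of the Main Theorem}

The form $h$ is provided by Lemma~\ref{form}. The vectors $\e$ and
$\eta$ span a totally isotropic plane, so the $\Q$-rank of $h$ is at
least two.

Put $K=L\cap(H\oplus H')^\perp$. Then $\Lambda=H\oplus H'\oplus K$ is a
non-degenerate even lattice of rank $n$, contained in $L$. Since $AL=L$
and $A\e=-\e^*$, Proposition~\ref{all} and \eqref{conj} show that
$\Gamma$ also contains $T(\e^*,a)$ for every $a\in L$ orthogonal to
$\e^*$. Hence
\[E(\Lambda)\subset\Gamma\subset O(h)(\Z).\]
By Proposition~\ref{index}, $E(\Lambda)$ has finite index in
$O(\Lambda)$. The groups $O(\Lambda)$ and $O(h)(\Z)$ are commensurable,
being the stabilisers of two lattices of full rank in $V$. Therefore
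$\Gamma$ has finite index in $O(h)(\Z)$. \qed

\end{document}
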